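# Seriation of Tœplitz and latent position matrices: short proofs of the polynomial-time rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of reordering a noisy, permuted Robinson matrix of size $n$ that is either Tœplitz or generated by latent positions. Berenfeld, Carpentier and Verzelen showed that the Frobenius risk $n^{3/4}$ is achievable in polynomial time, up to logarithmic factors, and gave a matching low-degree lower bound. We give simpler proofs of both results, under the same hypotheses. For the upper bound, two runs of Prim's algorithm order the rows, and the latent model is a perturbation of the Tœplitz model. For the lower bound, an induction on the degree replaces all cumulant estimates and graph counting.

## 1 Introduction

### 1.1 Context and motivation

In seriation, one wants to place $n$ objects on a line so that similar objects are close together. The data form a matrix $Y=X+E$, where $E$ is noise. In some unknown order of the objects, the entries of $X$ decrease away from the diagonal.

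The main result of Berenfeld, Carpentier and Verzelen [1] identifies $n^{3/4}$ as the polynomial-time rate for this problem when the similarities are stationary. It consists of risk bounds for an efficient estimator [1, Theorems 2, 4 and 8] and a lower bound against low-degree polynomials [1, Theorem 10]. This paper gives elementary proofs of both halves.

### 1.2 Related works

**Seriation from estimated distances.** The procedures of [1, 4, 9] first estimate distances between objects and then order them. We follow this plan and borrow Assumption 1 below from [1]. The algorithm PINES of [1] builds a packing, forms one punctured graph for each point of the packing, and compares their connected components. Its analysis uses a continuous extension of the Tœplitz matrix and the Hardy–Littlewood inequality. For latent positions, it also uses Talagrand's inequality and bracketing entropy.

**Ordering by graph searches.** The order in which Prim's algorithm [14] visits the vertices is used in [2] to display dissimilarity matrices. Restarting a search from its last vertex is a classical device in noiseless recognition problems [5, 10]. Our algorithm combines these two ideas with a rule that tolerates noise.

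**Low-degree lower bounds.** Schramm and Wein [15] bound the performance of polynomial estimators by a sum of squared cumulants. The proof in [1], like those in [11, 12], controls these cumulants recursively and counts graphs. Later methods use conditional cumulants [6], orthogonal expansions in the underlying independent variables [16], or almost orthonormal bases [3]. The papers [3, 7] also treat seriation under a uniformly random permutation. All these arguments go through expansions indexed by graphs or multi-indices. Ours instead modifies a few rows and interpolates, in the spirit of the cavity method [17]. We have not found this argument in the low-degree literature.

### 1.3 Contributions

1. We obtain the risk bounds of [1] with a simpler polynomial-time estimator, which we analyze in place of PINES. The geometry of Tœplitz rows follows from one three-to-one map on the columns. The latent model then follows from the Dvoretzky–Kiefer–Wolfowitz inequality.

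2. We prove the low-degree bound of [1], with slightly better constants. Fixing a few latent positions changes the mean of a polynomial by an amount controlled by its first derivatives. These have lower degree, so an induction applies. The argument works for any bounded kernel with small row averages.

No result of [1] is used in the proofs. The only outside tools are the standard facts in Appendix A. We do not revisit the information-theoretic bounds of [1].

### 1.4 Organization of the paper

Section 2 defines the models. Sections 3 and 4 state the upper and lower bounds, and Section 5 discusses variants. The proofs are in the appendices.

**Notation.** We assume $n\ge3$ and write $[n]=\{1,\dots,n\}$. For integers $i,k$, the set $[i,k]$ consists of the integers between $i$ and $k$, endpoints included, *whichever of the two is larger*. The $i$-th row of $M$ is $M_i$, and $\|\cdot\|$ is the Euclidean norm. An ordering is a permutation $\pi$, where $\pi(i)$ is the object of rank $i$. Its reversal is $i\mapsto\pi(n+1-i)$, and $(\pi\cdot M)_{ij}=M_{\pi(i)\pi(j)}$. We write $x\preceq y$ when $x\le Cy$ for a numerical constant $C$.

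## 2 Statistical models

We observe $Y=X+E$, where $X\in[0,A]^{n\times n}$ is symmetric and $A\ge1$ is known. Given $X$, the entries of $E$ are independent and satisfy $\mathbb E e^{sE_{ij}}\le e^{s^2/2}$ for all real $s$. Symmetric noise is treated in Section 5.1.

A symmetric matrix is *Robinson* if each row is non-increasing away from the diagonal. The loss of an ordering is
$$\ell_2(\pi)=\inf_{R\text{ Robinson}}\|\pi\cdot X-R\|_F .$$

**Tœplitz model.** Up to a permutation of the objects, $X=T(\theta)$. Here $T(\theta)_{ij}=\theta_{|i-j|}$ and $A\ge\theta_0\ge\theta_1\ge\dots\ge0$.

**Latent position model.** We have $X_{ij}=\varphi(V_i-V_j)$, where the $V_i$ are independent and uniform on $[0,1]$. The function $\varphi:\mathbb R\to[0,A]$ is even and non-increasing on $[0,\infty)$.

## 3 Computational methods for seriation

Our procedures use the labels of the objects only to make arbitrary choices, and the proofs hold for all such choices. In this section we may therefore label the objects so that the true order is $1,\dots,n$.

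### 3.1 A generic polynomial algorithm: the double sweep

Suppose we are given an estimate $\hat d$ of a pseudo-metric $d$ on $[n]$.

**Assumption 1.** There are $\varepsilon,\delta>0$ and $\alpha\ge1$ such that

- (i) $|\hat d(i,j)-d(i,j)|\le\varepsilon$ for all $i,j$;
- (ii) $d(i,i+1)\le\delta$ for all $i<n$;
- (iii) $d(i,j)\le\alpha\, d(i,k)$ whenever $j\in[i,k]$.

A *sweep* from an object $u$ with radius $r$ has two steps.

1. Visit the objects in Prim's order. That is, $v_1=u$, and $v_t$ is an unvisited object minimizing $\min_{s<t}\hat d(v_s,\cdot)$.
2. Sort the objects by increasing value of $t(j)=\min\{t:\hat d(v_t,j)\le r\}$.

Put $\eta=\delta+\varepsilon$. The **double sweep** first sweeps from any object with radius $3\alpha\eta$. It then sweeps with radius $17\alpha^2\eta$ from the object that was ranked last, and returns this second ordering $\hat\pi$. It takes $O(n^2)$ operations.

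**Theorem 2.** *Under Assumption 1, either $\hat\pi$ or its reversal is an ordering $\pi$ such that*
$$\max_i d(\pi(i),i)\le72\,\alpha^3(\delta+\varepsilon).$$

In particular, $(\sum_i d(\pi(i),i)^p)^{1/p}\preceq n^{1/p}\alpha^3(\delta+\varepsilon)$ for all $p\in[1,\infty]$. Up to the numerical constant, this is the guarantee of [1, Theorem 2].

### 3.2 Seriation for Tœplitz matrices

Write $T=T(\theta)$ and take $d(i,j)=\|T_i-T_j\|$.

**Lemma 3.** *We have $\|T_i-T_{i+1}\|_1\le2A$. Moreover, points (ii) and (iii) of Assumption 1 hold with $\delta=\sqrt2A$ and $\alpha=\sqrt3$.*

Row $i$ and column $i$ of $Y$ are two noisy copies of $X_i$. This suggests the estimate
$$\hat d(i,j)=\sqrt{\max(Q_{ij},0)},\qquad Q_{ij}=\sum_{l\notin\{i,j\}}(Y_{il}-Y_{jl})(Y_{li}-Y_{lj}).$$
For $h\ge1$, let $\hat\pi_h$ be the double sweep run on $\hat d$ with
$$\alpha=\sqrt3,\qquad\delta=\sqrt2A,\qquad\varepsilon=C_0\big(A\sqrt h+\sqrt A\,(n\log n)^{1/4}\big),$$
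where $C_0$ is a large enough numerical constant. Computing $\hat\pi_h$ takes $O(n^3)$ operations. The parameter $h$ allows $X$ to be only approximately Tœplitz.

**Proposition 4.** *If $X$ is deterministic and $\max_i\|X_i-T_i\|_1\le Ah$, then*
$$\mathbb E\|\hat\pi_h\cdot X-T\|_F\preceq A\sqrt{nh}+\sqrt A\,n^{3/4}\log^{1/4}n .$$

Since $T$ is Robinson, the case $X=T$ and $h=1$ gives the bounds of [1, Theorem 4 and Remark 6].

**Theorem 5.** *In the Tœplitz model,*
$$\mathbb E\,\ell_2(\hat\pi_1)\le\mathbb E\|\hat\pi_1\cdot X-T(\theta)\|_F\preceq A\sqrt n+\sqrt A\,n^{3/4}\log^{1/4}n .$$

### 3.3 Seriation with latent positions

Sorted uniform variables lie close to a regular grid, so the latent model is approximately Tœplitz. Put $b=\lceil\sqrt{n\log n}\rceil$ and $\theta_m=\varphi(m/n)$ for $m\ge0$.

**Lemma 6.** *Label the objects so that $V_1\le\dots\le V_n$. With probability at least $1-2n^{-2}$, we have $\max_i\|X_i-T(\theta)_i\|_1\le8Ab$.*

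On this event we apply Proposition 4 conditionally on $V$. Outside it we use $\ell_2\le An$. This gives the bound of [1, Theorem 8].

**Theorem 7.** *In the latent position model, $\mathbb E\,\ell_2(\hat\pi_{8b})\preceq A\,n^{3/4}\log^{1/4}n$.*

## 4 Computational lower bound

Fix $\lambda\in(0,1)$ and positive integers $k,D$. We consider the latent position model with
$$\varphi(x)=\lambda\mathbf 1\{|x|\le k/n\},$$
where the entries of $E$ are i.i.d. $\mathcal N(0,1)$ and independent of $V$. This is the model analyzed in the proof of [1, Theorem 10].

An accurate ordering yields an accurate estimate of $X$. The following reduction is essentially [1, Lemma 9], and we reprove it for completeness.

**Lemma 8.** *Given an estimator $\hat\pi$, set $\hat X_{ii}=\lambda$. For $i\ne j$, set $\hat X_{ij}=\lambda/2$ if the ranks of $i$ and $j$ differ by at most $2k$, and $\hat X_{ij}=0$ otherwise. Then*
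$$\mathbb E\|\hat X-X\|_F^2\le\lambda^2kn+4\,\mathbb E\,\ell_2^2(\hat\pi)+\lambda^2n\sqrt{2k}.$$

Let $\mathrm{MMSE}_{\le D}$ be the infimum of $\mathbb E\|F(Y)-X\|_F^2$ over matrices $F$ of polynomials of degree at most $D$.

**Theorem 9.** *Put $r_0=2\lambda^2(D+1)^4$. If $r_0<1$ and $(2k+1)^2\le n/2$, then*
$$\mathrm{MMSE}_{\le D}\ge2\lambda^2k(n-1)-4\lambda^2k^2\Big(\frac94+\frac{3r_0}{1-r_0}\Big).$$

This implies [1, Theorem 10], where the last factor is $3+5r_0/(1-r_0)$.

To interpret the bound, take $k$ as large as allowed, $D$ polylogarithmic in $n$, and $\lambda=1/(2(D+1)^2)$. Then $\mathrm{MMSE}_{\le D}\ge(2-o(1))\lambda^2kn$. By Lemma 8, an ordering with $\mathbb E\,\ell_2^2\le\lambda^2kn/8$ would give an estimate of $X$ that beats every polynomial of degree $D$. Up to logarithmic factors, $\sqrt{\lambda^2kn}$ is $n^{3/4}$. As in [1], this is evidence of computational hardness within the low-degree framework.

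Theorem 9 comes from a statement that does not involve the geometry of the line. For a polynomial $f$, write $\|f\|_Y=(\mathbb E f(Y)^2)^{1/2}$.

**Proposition 10.** *Let $V_1,\dots,V_n$ be i.i.d. in any measurable space, and let $X_{ij}=K(V_i,V_j)$. Here $K$ is symmetric and measurable, takes values in $[0,\lambda]$, and satisfies $\sup_v\mathbb EK(v,V_1)\le\lambda\rho$. Let $Y=X+E$ with Gaussian noise as above, and assume that*
$$\gamma:=\lambda\sqrt{D(D+1)(D+1+8n\rho^2)}<1 .$$
*Then every polynomial $f$ of degree at most $D$ satisfies*
$$\big|\mathbb E[f(Y)\mid V_1,V_2]\big|\le\frac{\|f\|_Y}{1-\gamma}\qquad\text{almost surely.}$$

Thus a low-degree polynomial cannot have a large mean on any event determined by $V_1$ and $V_2$, however rare. This prevents it from detecting that $X_{12}=\lambda$.

## 5 Discussion

### 5.1 Symmetric noise

Our estimate $\hat d$ uses the independence of $E_{il}$ and $E_{li}$. This is part of the model of [1], but it fails for undirected graphs. The nearest-neighbour device of [8, 19] removes the need for it.

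**Proposition 11.** *Suppose that $E$ is symmetric, with independent entries on and above the diagonal. Then Proposition 4 and Theorems 5 and 7 hold for another choice of $\hat d$, also computable in $O(n^3)$ operations.*

### 5.2 Other priors

Take $V_i$ uniform on $[n]$, $K(v,w)=\lambda\mathbf 1\{|v-w|\le k\}$ and $\rho=(2k+1)/n$. Proposition 10 then covers the variant of the Tœplitz model described in [1, Section 4]. It also applies directly to Gaussian block models and planted submatrices with independent labels. Our proof uses this independence, so we refer to [3, 7] for labels that form a permutation.

## 6 Conclusion

Both halves of the $n^{3/4}$ result have short proofs. In the upper bound, the exponent arises because squared distances between rows are estimated to within about $\sqrt n$. In the lower bound, it arises from the term $n\rho^2$ in a single Cauchy–Schwarz inequality, which stays bounded up to bandwidth $\sqrt n$.

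## A Probabilistic bounds

**Bernstein's inequality** [18, Lemma 2.7.7 and Theorem 2.8.1]. The sub-exponential norm of a product is at most the product of the subgaussian norms. Consider a sum of at most $n$ independent centered variables with sub-exponential norms at most $L$. With probability at least $1-n^{-4}$, its absolute value is at most $CL\sqrt{n\log n}$.

**The Dvoretzky–Kiefer–Wolfowitz inequality** [13]. The empirical distribution function $F_n$ of $n$ independent uniform variables on $[0,1]$ satisfies
$$\mathbb P\Big(\sup_{x\in[0,1]}|F_n(x)-x|>s\Big)\le2e^{-2ns^2}.$$

**The Gaussian gradient inequality.** If $g$ is a polynomial of degree at most $m$ in a standard Gaussian vector, then
$$\mathbb E\|\nabla g\|^2\le m\,\mathbb Eg^2. \tag{1}$$
Indeed, expand $g=\sum_{|a|\le m}c_aH_a$ in orthonormal Hermite polynomials. Since $\partial_eH_a=\sqrt{a_e}\,H_{a-e}$, the left side equals $\sum_a|a|c_a^2$.

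## B Proofs of Section 3

### B.1 Proof of Theorem 2

Let $\Delta(j,k)$ be the $d$-diameter of $[j,k]$. By (iii) and the triangle inequality through $j$,
$$\Delta(j,k)\le2\alpha\,d(j,k). \tag{2}$$
The next lemma says that a sweep makes only small errors on each side of its starting point.

**Lemma 12.** *Consider a sweep from $u$ with radius $r\ge3\alpha\eta$. If $j\in[u,k]$ and $t(k)\le t(j)$, then $\Delta(j,k)\le4\alpha(r+\varepsilon)$.*

*Proof.* We first show by induction on $t$ that
$$j\in[u,v_t]\ \Longrightarrow\ t(j)\le t. \tag{3}$$
For $t=1$, this holds because $\hat d(u,u)\le\varepsilon\le r$. Let $t\ge2$. Some pair of consecutive integers has exactly one element in $\{v_1,\dots,v_{t-1}\}$. By Prim's rule, $\hat d(v_s,v_t)\le\delta+\varepsilon$ for some $s<t$. If $j\in[u,v_s]$, the induction hypothesis applies. Otherwise $j\in[v_s,v_t]$, and (i) and (iii) give $\hat d(v_s,j)\le\alpha(\delta+2\varepsilon)+\varepsilon\le r$. This proves (3).

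Now let $v=v_{t(k)}$, so that $d(v,k)\le r+\varepsilon$. If $j\in[v,k]$, then $\Delta(j,k)\le\Delta(v,k)$ and (2) concludes. Otherwise $j\in[u,v]$, and (3) forces $t(j)=t(k)$. Both $j$ and $k$ are then within distance $r+\varepsilon$ of $v$, and (2) concludes again. ∎

Let the first sweep start at $u$ and rank $w$ last. Reversing the labels preserves Assumption 1, so we may assume $w\le u$. Then $w\in[u,1]$ and $t(1)\le t(w)$. Lemma 12 gives $\Delta(1,w)\le16\alpha^2\eta$.

The second sweep starts at $w$ and has radius $r=17\alpha^2\eta$. In this sweep, therefore, $t(j)=1$ for all $j\le w$. Call $j<k$ an *inversion* if $\hat\pi$ ranks $k$ before $j$, which implies $t(k)\le t(j)$. Every inversion satisfies
$$\Delta(j,k)\le4\alpha(r+\varepsilon)\le72\alpha^3\eta .$$
For $j\ge w$, this is Lemma 12. For $j<w$, we have $t(j)=t(k)=1$, so $d(j,k)\le2(r+\varepsilon)$ and (2) applies.

Finally, let $m=\hat\pi(i)$ and suppose $m>i$. Only $i-1$ objects precede $m$, so some $j\le i$ comes after it. Then $j<m$ is an inversion, and $d(i,m)\le\Delta(j,m)\le72\alpha^3\eta$. The case $m<i$ is symmetric. ∎

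### B.2 Proof of Lemma 3

The sum $\sum_l|T_{il}-T_{i+1,l}|$ telescopes on each of the ranges $l\le i$ and $l>i$. It is therefore at most $2A$, and $d(i,i+1)^2\le2A^2$.

For (iii), we may assume by symmetry that $i\le j\le k$. We compare the columns in two cases.

If $T_{il}>T_{jl}$, then $l<j$. Hence $T_{kl}\le T_{jl}$, and
$$0<T_{il}-T_{jl}\le T_{il}-T_{kl}.$$

If $T_{jl}>T_{il}$, then $l>i$. Put $l'=\max(l,\,k-|l-j|)$. We have $l\le l'\le n$, so $T_{il'}\le T_{il}$. We also have $|l'-k|\le|l-j|$, because $l\le k+|l-j|$. So $T_{kl'}\ge T_{jl}$, and
$$0<T_{jl}-T_{il}\le T_{kl'}-T_{il'}.$$
Each $l'$ arises from at most three values of $l$, since either $l=l'$ or $|l-j|=k-l'$.

Squaring and summing gives
$$\|T_i-T_j\|^2\le\|(T_i-T_k)_+\|^2+3\|(T_k-T_i)_+\|^2\le3\|T_i-T_k\|^2. \qquad ∎$$

### B.3 Proof of Proposition 4

Fix $i\ne j$. The summands of $Q_{ij}$ are independent. The $l$-th has the form $(a+\xi)(a+\xi')$, where $a=X_{il}-X_{jl}\in[-A,A]$ and $\xi,\xi'$ are independent, centered and subgaussian with bounded norms. Its mean is $a^2$, and its centered version has sub-exponential norm $\preceq A$. The two omitted columns contribute at most $2A^2$ to $\|X_i-X_j\|^2$. By Bernstein's inequality and a union bound, with probability at least $1-n^{-2}$,
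$$\big|Q_{ij}-\|X_i-X_j\|^2\big|\preceq A^2+A\sqrt{n\log n}\qquad\text{for all }i,j.$$
We have $|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$ for $x,y\ge0$, and $\|X_i-T_i\|\le A\sqrt h$ by hypothesis. So point (i) of Assumption 1 holds on this event when $C_0$ is large enough.

By Lemma 3 and Theorem 2, $\max_i\|T_{\pi(i)}-T_i\|\preceq\varepsilon$ on this event, where $\pi$ is $\hat\pi_h$ or its reversal. Since $T$ is symmetric,
$$T_{\pi(i)\pi(l)}-T_{il}=(T_{\pi(i)}-T_i)_{\pi(l)}+(T_{\pi(l)}-T_l)_i .$$
It follows that $\|\pi\cdot T-T\|_F\preceq\sqrt n\,\varepsilon$. Reversing $\pi$ does not change this norm, because $T$ is invariant under reversal. Therefore
$$\|\hat\pi_h\cdot X-T\|_F\le\|X-T\|_F+\|\hat\pi_h\cdot T-T\|_F\preceq\sqrt n\,\varepsilon .$$
Outside the event, the left side is at most $An$, which adds at most $A/n$ to the expectation. ∎

### B.4 Proof of Lemma 6

Almost surely $F_n(V_i)=i/n$ for all $i$. By the Dvoretzky–Kiefer–Wolfowitz inequality, $\max_i|nV_i-i|\le b$ with probability at least $1-2n^{-2}$.

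On this event, $n|V_i-V_l|$ differs from $m=|i-l|$ by at most $2b$. Define the non-increasing sequence $a_m=\theta_{\max(m-2b,0)}$. Both $X_{il}$ and $\theta_m$ lie between $a_{m+4b}$ and $a_m$. Each value of $m$ occurs at most twice in a row of the matrix, so telescoping gives
$$\|X_i-T(\theta)_i\|_1\le2\sum_{m=0}^{n-1}(a_m-a_{m+4b})\le8Ab. \qquad ∎$$

## C Proofs of Section 4

### C.1 Proof of Proposition 10

For $S\subset[n]$, let $\mathcal M_S$ be the set of random symmetric matrices $Z$ with entries in $[0,\lambda]$ such that

- $Z_{ij}=X_{ij}$ if $i,j\notin S$;
- $Z_{ij}$ is deterministic if $i,j\in S$;
- $Z_{ij}$ is a function of $V_j$ with $\mathbb EZ_{ij}\le\lambda\rho$ if $i\in S$ and $j\notin S$.

The set $\mathcal M_S$ is convex. Fixing the value of one variable $V_j$, with $j\notin S$, turns an element of $\mathcal M_S$ into an element of $\mathcal M_{S\cup\{j\}}$. In particular, fixing $(V_i)_{i\in S}$ turns $X$ into an element of $\mathcal M_S$.

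We prove the following claim by induction on $m=0,\dots,D$:
$$|\mathbb Ef(Z+E)|\le\frac{\|f\|_Y}{1-\gamma}\qquad\text{if }\ \deg f\le m,\quad|S|\le D+2-m,\quad Z\in\mathcal M_S. \tag{4}$$
Throughout, the norm $\|\cdot\|_Y$ refers to the original law of $Y$. The proposition is the case $m=D$ and $S=\{1,2\}$.

The claim is clear for $m=0$. Let $m\ge1$, so that $s=|S|\le D+1$. Take a second matrix $Z'\in\mathcal M_S$, and put $W=Z-Z'$ and $Z^t=Z'+tW\in\mathcal M_S$. Then
$$\mathbb Ef(Z+E)-\mathbb Ef(Z'+E)=\int_0^1\sum_{i,j}\mathbb E\big[W_{ij}\,\partial_{ij}f(Z^t+E)\big]\,dt. \tag{5}$$

Each $W_{ij}$ depends on at most one latent variable. Condition on that variable, if there is one. This enlarges $S$ by at most one element, while $\partial_{ij}f$ has degree at most $m-1$. The induction hypothesis therefore gives
$$\big|\mathbb E\big[W_{ij}\,\partial_{ij}f(Z^t+E)\big]\big|\le\mathbb E|W_{ij}|\cdot\frac{\|\partial_{ij}f\|_Y}{1-\gamma}.$$

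The quantity $\mathbb E|W_{ij}|$ is at most $\lambda$ when both indices lie in $S$. It is at most $2\lambda\rho$ when exactly one does, and it is zero otherwise. Together with (1), applied conditionally on $X$, this gives
$$\sum_{i,j}\big(\mathbb E|W_{ij}|\big)^2\le\lambda^2s(s+8n\rho^2),\qquad\sum_{i,j}\|\partial_{ij}f\|_Y^2\le D\|f\|_Y^2 .$$
By the Cauchy–Schwarz inequality, the difference (5) is at most $\frac{\gamma}{1-\gamma}\|f\|_Y$ in absolute value.

Now let $Z'$ be $X$ with $(V_i)_{i\in S}$ fixed, and average over the fixed values. The average of $\mathbb Ef(Z'+E)$ is $\mathbb Ef(Y)$. Hence
$$|\mathbb Ef(Z+E)|\le|\mathbb Ef(Y)|+\frac{\gamma}{1-\gamma}\|f\|_Y\le\frac{\|f\|_Y}{1-\gamma},$$
which is (4). ∎

### C.2 Proof of Theorem 9

Apply Proposition 10 with $K(v,w)=\varphi(v-w)$ and $\rho=2k/n$. Since $n\rho^2\le1/2$,
$$\gamma^2\le\lambda^2D(D+1)(D+5)\le\lambda^2(D+1)^4=r_0/2 .$$
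In particular $\gamma<1$, and
$$\frac1{(1-\gamma)^2}=\frac{(1+\gamma)^2}{(1-\gamma^2)^2}\le\frac{2+r_0}{1-r_0}=2+\frac{3r_0}{1-r_0}.$$

The entry $X_{12}$ is a function of $(V_1,V_2)$. It equals $\lambda$ with probability $p=\rho-\rho^2/4$, and $0$ otherwise. So every $f$ of degree at most $D$ satisfies $\mathbb E[X_{12}f(Y)]\le\lambda\rho\|f\|_Y/(1-\gamma)$, and
$$\mathbb E\big(f(Y)-X_{12}\big)^2\ge\|f\|_Y^2-\frac{2\lambda\rho}{1-\gamma}\|f\|_Y+\lambda^2p\ge\lambda^2\rho-\lambda^2\rho^2\Big(\frac14+\frac1{(1-\gamma)^2}\Big).$$
The same bound holds for each off-diagonal entry. We sum over these entries, using $n(n-1)\rho=2k(n-1)$ and $n(n-1)\rho^2\le4k^2$. ∎

### C.3 Proof of Lemma 8

Let $R$ be Robinson. Consider the part of a row of $\hat\pi\cdot X$ lying strictly on one side of the diagonal. Suppose it has $N$ entries equal to $\lambda$, of which $q$ are *far*, meaning more than $2k$ steps from the diagonal.

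If $q>0$, the first $2k$ positions contain $2k-N+q$ zeros. If $R\ge\lambda/2$ at step $2k$, all these zeros differ from $R$ by at least $\lambda/2$. Otherwise all $q$ far entries do. In every case, at least $q-(N-2k)_+$ entries differ from $R$ by at least $\lambda/2$.

Let $N_i$ count the nonzero off-diagonal entries of $X_i$. Summing over all half-rows and minimizing over $R$, the total number of far entries is at most
$$4\ell_2^2(\hat\pi)/\lambda^2+\sum_i(N_i-2k)_+ .$$
Each far entry contributes $\lambda^2$ to $\|\hat X-X\|_F^2$. All other entries together contribute at most $4kn\cdot\lambda^2/4$. Given $V_i$, the variable $N_i$ is binomial with mean and variance at most $2k$. Hence $\mathbb E(N_i-2k)_+\le\sqrt{2k}$. ∎

## D Proof of Proposition 11

Only the verification of point (i) in Appendix B.3 has to change. Put $G_{ij}=\langle T_i,T_j\rangle$, and $\hat G_{ij}=\langle Y_i,Y_j\rangle$ for $i\ne j$. The summands of $\hat G_{ij}$ are independent once those with indices $i$ and $j$ are merged. Its mean is $\langle X_i,X_j\rangle$, which is within $2A^2h$ of $G_{ij}$.

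Set $\beta=C(A^2h+A\sqrt{n\log n})$ with $C$ large. By Bernstein's inequality and Lemma 3, with probability at least $1-n^{-2}$,
$$|\hat G_{ij}-G_{ij}|\le\beta\ \text{ for }i\ne j,\qquad\quad\max_l|G_{il}-G_{jl}|\le\beta\ \text{ for }|i-j|\le2 .$$

For each $i$, choose $i'\ne i$ minimizing $\max_{l\notin\{i,i'\}}|\hat G_{il}-\hat G_{i'l}|$, and set $\hat G_{ii}=\hat G_{ii'}$. The minimum is at most $3\beta$, as one sees by trying a true neighbour of $i$. Since $n\ge3$, there is an index $l\notin\{i,i'\}$ with $|l-i|\le2$. In the sequence
$$G_{ii},\quad G_{il},\quad\hat G_{il},\quad\hat G_{i'l},\quad G_{i'l},\quad G_{i'i},\quad\hat G_{ii'},$$
the third step has size at most $3\beta$ and the other five have size at most $\beta$. So $|\hat G_{ii}-G_{ii}|\le8\beta$.

Define $\hat d(i,j)^2=\max(\hat G_{ii}+\hat G_{jj}-2\hat G_{ij},\,0)$. Then $|\hat d(i,j)-d(i,j)|\le\sqrt{18\beta}$, which is at most $\varepsilon$ when $C_0$ is large enough. ∎
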